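\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dconv}{\xrightarrow{\mathcal{D}}}
\newcommand{\pconv}{\xrightarrow{\mathbb{P}}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bZ}{\boldsymbol{Z}}

\title{A short proof of the central limit theorem for Gini's\\
mean difference of local sample means}
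\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt's test for a constant mean in a heteroscedastic, strongly mixing time
series rests on a central limit theorem for Gini's mean difference of local
sample means. We give a short proof of this theorem. Lindeberg's replacement
method is applied to the centred statistic as a whole and reduces it, in one
pass, to a U-statistic of independent normal variables. No separating blocks,
coupling, Berry--Esseen bound or higher moment inequality for mixing sums is
needed. The only fact about mixing that we use is Davydov's covariance
inequality. The proof allows slower mixing and shorter blocks than the original
one. It also covers the long run variance estimator, and hence gives the null
distribution of the studentized test statistic.
\end{abstract}

\section{Introduction}

A natural way to check whether a characteristic of a time series changes over
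time is to estimate it on many disjoint blocks and to measure how much the
estimates differ. Wornowizki, Fried and Meintanis \citep{WFM} used Gini's mean
difference for this purpose when testing for a constant variance of independent
observations. Schmidt et al.\ \citep{SWFD} derived an asymptotic version of that
test for absolutely regular processes, and Schmidt \citep{Schmidt} developed a
corresponding test for the mean under strong mixing and heteroscedasticity.
Later, Dehling, Giraudo and Schmidt \citep{DGS} studied U-statistics of local
sample moments of Bernoulli shifts. G\"orz and Fried \citep{GF} carried the test
for the mean over to random fields, referring to the proofs in \citep{Schmidt}
for the limit law of Gini's mean difference.

We consider the setting of \citep{Schmidt}, in which the data are
\begin{equation}\label{eq:model}
X_i=\mu(i/n)+\sigma(i/n)Y_i,\qquad i=1,\ldots,n,
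\end{equation}
with stationary, $\alpha$-mixing errors $Y_i$ of mean zero and variance one. The
hypothesis is that $\mu$ equals a constant $\mu_H$. Write $n=b\ell$, let
$B_j=\{(j-1)\ell+1,\ldots,j\ell\}$ for $1\le j\le b$, and put
\begin{equation}\label{eq:U}
\hat\mu_j=\frac1\ell\sum_{i\in B_j}X_i,\qquad
U(n)=\frac1{b(b-1)}\sum_{1\le j\ne k\le b}|\hat\mu_j-\hat\mu_k|.
\end{equation}
The main theorem of \citep{Schmidt}, Theorem 2.5 there, states that $U(n)$ is
asymptotically normal under the hypothesis, with an explicit centring constant.

Its proof, the only one known to us, treats fluctuation and bias separately. For
the fluctuation, gaps are cut between the blocks and the shortened blocks are
made independent by a coupling theorem of Peligrad \citep{Peligrad}. The
resulting non-Gaussian array is analysed by Hoeffding's decomposition, a moment
inequality of Yokoyama \citep{Yokoyama} and Skorohod's representation. For the
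bias, the Berry--Esseen theorem of Tikhomirov \citep{Tikhomirov} is combined with
a non-uniform estimate from Petrov \citep{Petrov} and a variance approximation
from \citep{SWFD}.

We replace both parts by one elementary estimate. A Lipschitz function of the
centred statistic is a Lipschitz function of the $b$ block sums. In such a
function we exchange the errors for normal variables one at a time, starting
with the last. The blocks need not be decoupled, since the earlier ones affect
an exchange only through a test function whose derivatives have deterministic
bounds. The bias needs no separate treatment, since the centring constant is
part of the function. What remains is a classical U-statistic of independent
normal variables. The complete proof consists of Section \ref{sec:outline} and
Appendices \ref{app:first}--\ref{app:gauss}.

The techniques have a long history. The replacement method is due to Lindeberg
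\citep{Lindeberg}. Rio \citep{Rio} developed it for strongly mixing sequences,
and Chatterjee \citep{Chatterjee} for smooth functions of many variables.
Closest to our argument is the work of Dedecker and Rio \citep{DR} on Lipschitz
functions of a single partial sum. From their Lemma 2.1 and Proposition 4.1 we
take the smoothing by the normal variables already inserted, which is in the
tradition of Bergstr\"om and Bolthausen \citep{Bolthausen}, and the expansion
around lagged partial sums. Letting the test function depend on the past is the
idea behind conditional transport bounds, such as those of Dedecker, Merlev\`ede
and Rio \citep{DMR}. Our contribution is the observation that a crude form of
this method, with one fixed lag and applied to all blocks together, yields the
whole theorem. We prove the estimate that we need and use no result of these
papers.

Section \ref{sec:main} states the central limit theorem and its studentized
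version. Section \ref{sec:outline} derives the central limit theorem from three
propositions, and Section \ref{sec:ext} records two extensions. The remaining
proofs are in Appendix \ref{app:proofs}, and Appendix \ref{app:aux} states the
two classical results on which they rely.

\section{Main results}\label{sec:main}

\subsection{Basic definitions and assumptions}

\begin{definition}
For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let
$\alpha(\mathcal A,\mathcal B)$ be the supremum of
$|\Pb(A\cap B)-\Pb(A)\Pb(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. Let
$\F_t$ be generated by $Y_1,\ldots,Y_t$, and $\F^t$ by $Y_t,Y_{t+1},\ldots$\,.
The mixing coefficients of the errors are
$\alpha(k)=\sup_{t\ge1}\alpha(\F_t,\F^{t+k})$.
\end{definition}

We fix $0<\delta\le1$, write $p=2+\delta$, and assume throughout:
\begin{itemize}
\item[(A1)] $\E|Y_1|^p<\infty$.
\item[(A2)] $\alpha(k)=O(k^{-\beta})$ for some $\beta>p/\delta$.
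\item[(A3)] $\sigma:[0,1]\to[\sigma_0,\infty)$ has bounded variation, and
$\sigma_0>0$.
\end{itemize}
The letter $C$ denotes constants that may depend on the law of the errors, on
$\sigma$ and on the fixed parameters, but not on $n$, $b$ or $\ell$. Davydov's
inequality (Theorem \ref{thm:davydov}) gives
\begin{equation}\label{eq:cov}
|\Cov(Y_i,Y_{i+k})|\le Ck^{-\beta\delta/p},\qquad k\ge1.
\end{equation}
This bound is summable. Using $2|w_iw_k|\le w_i^2+w_k^2$, we obtain for all
real weights
\begin{equation}\label{eq:var}
\E\Big(\sum_{i=1}^n w_iY_i\Big)^2\le C\sum_{i=1}^n w_i^2.
\end{equation}
The long run variance $\kappa^2=\E Y_1^2+2\sum_{k\ge1}\Cov(Y_1,Y_{1+k})$ is
finite, and as in \citep{Schmidt} we assume $\kappa>0$. Also as there, we take
$\ell=n^s$ and $b=n^{1-s}$ with $s\in(0,1)$ and suppose that both are integers.
The admissible block lengths are governed by the exponent
\[
\gamma=\frac{\beta\delta-p}{\beta+p}\in(0,\delta).
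\]

\subsection{Limit theory for the U-statistic $U(n)$}

Let $Z,Z',Z_1,Z_2,\ldots$ be independent standard normal variables. For
$u,v\ge0$ and $z\in\R$, define
\[
e(u,v)=\E|uZ-vZ'|=\sqrt{2/\pi}\,\sqrt{u^2+v^2},\qquad
g(u,v,z)=\E|uz-vZ'|-e(u,v).
\]
The centring constant and the limit variance of \citep{Schmidt} are
\[
\theta=\int_0^1\!\!\int_0^1 e(\sigma(x),\sigma(y))\dd x\dd y,\qquad
\psi^2=4\int_0^1\E\Big(\int_0^1 g(\sigma(x),\sigma(y),Z)\dd y\Big)^2\dd x.
\]

\begin{theorem}\label{thm:clt}
Assume (A1)--(A3) and $s>1/(1+\gamma)$. Then $\psi>0$, and under the hypothesis
\[
\sqrt b\,\Big(\frac{\sqrt\ell}{\kappa}U(n)-\theta\Big)\dconv
\mathcal N(0,\psi^2)\qquad\text{as }n\to\infty.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:clt} contains Theorem 2.5 of \citep{Schmidt}. There, $\sigma$
is the sum of a Lipschitz function and a step function, and so has bounded
variation. The mixing exponent is $\beta=\rho\,p(1+\delta)/\delta^2$ with
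$\rho>1$, which exceeds $p/\delta$. For this $\beta$,
\begin{equation}\label{eq:compare}
\gamma=\delta\,\frac{\rho-\delta/(1+\delta)}{\rho+\delta^2/(1+\delta)}
>\delta\,\frac{\rho-1}{\rho+1}.
\end{equation}
Hence the condition $s>1/(1+\delta\frac{\rho-1}{\rho+1})$ of \citep{Schmidt}
implies ours. The second condition imposed there, $s>(\beta+1)/(2\beta+1)$, is
not needed.
\end{remark}

\begin{example}
With three moments, Theorem \ref{thm:clt} applies for $\beta>3$, while
\citep{Schmidt} requires $\beta>6$. For $\beta=12$, the respective conditions on
the block length are $s>5/8$ and $s>3/4$. Under geometric mixing and for any
$\delta\in(0,1]$, both theorems require $s>1/(1+\delta)$.
\end{example}

\subsection{Estimation of nuisance parameters}

We use the estimators of \citep{Schmidt}. For $a\in[0,\infty)^b$, let
\[
\theta_b(a)=\frac1{b(b-1)}\sum_{j\ne k}e(a_j,a_k),\qquad
\psi_b(a)^2=\frac4b\sum_{j=1}^b
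\E\Big(\frac1{b-1}\sum_{k:\,k\ne j}g(a_j,a_k,Z)\Big)^2.
\]
Put $\hat\sigma_j^2=\ell^{-1}\sum_{i\in B_j}(X_i-\hat\mu_j)^2$, and let
$\hat\theta$ and $\hat\psi$ be the values of $\theta_b$ and $\psi_b$ at
$(\hat\sigma_1,\ldots,\hat\sigma_b)$.

The estimator of $\kappa$ uses a second partition of the sample, into
$\tilde b=n^{1-q}$ blocks of length $\tilde\ell=n^q$ (both integers), with
sample means $\tilde\mu_1,\ldots,\tilde\mu_{\tilde b}$. Fix an integer
$c_0\ge1$, let $J_j=\{1\le k\le\tilde b:0<|k-j|\le c_0\}$, and define
\[
\Lambda(x)=\sqrt{\frac{\pi c_0}{1+2c_0}}\;\frac1{\tilde b}\sum_{j=1}^{\tilde b}
\Big|x_j-\frac1{|J_j|}\sum_{k\in J_j}x_k\Big|,\qquad
\hat\kappa=\frac{\tilde\ell^{1/2}\,
\Lambda(\tilde\mu_1,\ldots,\tilde\mu_{\tilde b})}
{b^{-1}\sum_{j=1}^b\hat\sigma_j}.
\]

\begin{proposition}\label{prop:est}
Assume (A1)--(A3), $\E|Y_1|^{4+2\delta}<\infty$ and $(1-s)/\gamma<q<s$. Then,
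under the hypothesis,
\[
\sqrt b\,(\hat\kappa-\kappa)\pconv0,\qquad
\sqrt b\,(\hat\theta-\theta)\pconv0,\qquad
\hat\psi\pconv\psi.
\]
\end{proposition}

\subsection{The asymptotic test}

\begin{theorem}\label{thm:test}
Under the assumptions of Proposition \ref{prop:est} and under the hypothesis,
\[
\frac{\sqrt b}{\hat\psi}\Big(\frac{\sqrt\ell}{\hat\kappa}U(n)-\hat\theta\Big)
\dconv\mathcal N(0,1)\qquad\text{as }n\to\infty.
\]
\end{theorem}

By \eqref{eq:compare}, this contains Theorem 2.12 of \citep{Schmidt}, whose
assumptions include $(1-s)\delta^{-1}\frac{\rho+1}{\rho-1}<q<s$. The consistency
of the test under alternatives is a separate result of \citep{Schmidt}, which we
do not revisit.

\section{Outline and main ideas of the proofs}\label{sec:outline}

From now on the hypothesis is in force. Adding a constant to the data changes
none of the statistics, so we take $\mu_H=0$. Define
\[
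\eta_j=\frac1{\kappa\sqrt\ell}\sum_{i\in B_j}\sigma(i/n)Y_i,\qquad
\xi_j=\frac1{\kappa\sqrt\ell}\sum_{i\in B_j}Y_i,\qquad
\sigma_j=\sigma(j/b).
\]
We write $\eta$, $\xi$, $\bs$ and $\bZ$ for the vectors in $\R^b$ with entries
$\eta_j$, $\xi_j$, $\sigma_j$ and $Z_j$, and
$\bs\bZ=(\sigma_1Z_1,\ldots,\sigma_bZ_b)$. We call $F:\R^b\to\R$
\emph{$L$-Lipschitz} if
\[
|F(x)-F(x')|\le L\sum_{j=1}^b|x_j-x_j'|\qquad\text{for all }x,x'\in\R^b.
\]
Gini's mean difference $G(x)=\frac1{b(b-1)}\sum_{j\ne k}|x_j-x_k|$ is
$(2/b)$-Lipschitz, and $\frac{\sqrt\ell}{\kappa}U(n)=G(\eta)$.

\subsection{A first approximation}

As in \citep{Schmidt}, we begin by making $\sigma$ constant on each block. This
proposition and the next hold for every factorization $n=b\ell$ with $\ell\ge2$.

\begin{proposition}\label{prop:first}
We have $\sum_{j=1}^b\E|\eta_j-\sigma_j\xi_j|\le C$.
\end{proposition}

\subsection{A second approximation}

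The main step passes directly from the dependent block sums to independent
normal variables.

\begin{proposition}\label{prop:second}
For every $L$-Lipschitz $F:\R^b\to\R$,
\[
|\E F(\xi)-\E F(\bZ)|\le CL\,b\,\ell^{-\gamma/2}\log\ell,
\]
where $C$ does not depend on $F$ or $L$.
\end{proposition}

When $Y_k$ is exchanged, all later errors have already been replaced by normal
variables. Those in the same block smooth $F$, so that Taylor's formula applies.
We evaluate the first derivative $m$ steps before $k$ and the second derivative
$2m$ steps before $k$. Each derivative is then almost uncorrelated with the
factor it multiplies, and the second order terms cancel up to a tail of the
series defining $\kappa^2$. One choice of $m$ balances all the errors.

Proposition \ref{prop:first}, together with Proposition \ref{prop:second} applied
to $x\mapsto F(\sigma_1x_1,\ldots,\sigma_bx_b)$, gives
\begin{equation}\label{eq:transfer}
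|\E F(\eta)-\E F(\bs\bZ)|\le CL\big(1+b\,\ell^{-\gamma/2}\log\ell\big)
\end{equation}
for every $L$-Lipschitz $F$.

\subsection{The Gaussian case}

For independent normal arguments, the decomposition of Hoeffding
\citep{Hoeffding}, which is also used in \citep{Schmidt}, gives the limit
directly.

\begin{proposition}\label{prop:gauss}
We have $\psi>0$, and $\sqrt b\,(G(\bs\bZ)-\theta)\dconv\mathcal N(0,\psi^2)$ as
$b\to\infty$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:clt}}

Let $\varphi:\R\to\R$ be bounded and $1$-Lipschitz. The function
$F(x)=\varphi(\sqrt b\,(G(x)-\theta))$ is $(2/\sqrt b)$-Lipschitz, so
\eqref{eq:transfer} yields
\[
\Big|\E\varphi\Big(\sqrt b\Big(\frac{\sqrt\ell}{\kappa}U(n)-\theta\Big)\Big)
-\E\varphi\big(\sqrt b\,(G(\bs\bZ)-\theta)\big)\Big|
\le C\big(b^{-1/2}+b^{1/2}\ell^{-\gamma/2}\log\ell\big).
\]
The right-hand side tends to zero because $1-s<s\gamma$. By Proposition
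\ref{prop:gauss}, the second expectation tends to $\E\varphi(\psi Z)$. Bounded
Lipschitz functions determine convergence in distribution, so the theorem
follows. \qed

\section{Extensions}\label{sec:ext}

First, the proof of Theorem \ref{thm:clt} does not use strict stationarity. It
suffices that the errors are covariance stationary and that (A1) is read as
$\sup_i\E|Y_i|^p<\infty$. Nor does it use that $b$ and $\ell$ are powers of $n$:
it suffices that $n=b\ell$, $b\to\infty$, $\ell\ge2$ and
$b\,\ell^{-\gamma}(\log\ell)^2\to0$.

Second, Section 4.1 of \citep{Schmidt} suggests that other Lipschitz kernels can
be treated. For the standardized block means $\eta_j$, our proof confirms this.
Let $h:\R^2\to\R$ be symmetric and Lipschitz, and define $\theta_h$ and
$\psi_h^2$ like $\theta$ and $\psi^2$, with $e(u,v)=\E h(uZ,vZ')$ and
$g(u,v,z)=\E h(uz,vZ')-e(u,v)$. Under the assumptions of Theorem \ref{thm:clt},
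\[
\sqrt b\,\Big(\frac1{b(b-1)}\sum_{j\ne k}h(\eta_j,\eta_k)-\theta_h\Big)
\dconv\mathcal N(0,\psi_h^2).
\]
Indeed, this U-statistic is a $(C/b)$-Lipschitz function of $\eta$, and the
bounds \eqref{eq:lip} below hold up to a constant factor. The only change is
that $\psi_h$ may vanish, in which case both terms in \eqref{eq:hoeffding} tend
to zero in $L^2$.

\appendix

\section{Proofs}\label{app:proofs}

Let $I_j=((j-1)/b,\,j/b]$ and $\omega_j=\sup_{x,y\in I_j}|\sigma(x)-\sigma(y)|$.
The sum of the $\omega_j$ is at most the total variation of $\sigma$, so
\begin{equation}\label{eq:osc}
\sum_{j=1}^b\omega_j\le C.
\end{equation}

\subsection{A first approximation}\label{app:first}

\begin{proof}[Proof of Proposition \ref{prop:first}]
For $i\in B_j$ we have $|\sigma(i/n)-\sigma_j|\le\omega_j$. Hence
$\|\eta_j-\sigma_j\xi_j\|_2\le C\omega_j$ by \eqref{eq:var}. Sum over $j$ and
use \eqref{eq:osc}.
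\end{proof}

\subsection{A second approximation}\label{app:second}

\begin{proof}[Proof of Proposition \ref{prop:second}]
We will not use that the errors have variance one, so we may divide them by
$\kappa$ and assume $\kappa=1$. We may also assume $L=1$. Let $N_1,\ldots,N_n$
be independent standard normal variables, independent of the errors, and put
\[
H(y_1,\ldots,y_n)=\sqrt\ell\,
F\Big(\ell^{-1/2}\sum_{i\in B_1}y_i,\ldots,\ell^{-1/2}\sum_{i\in B_b}y_i\Big).
\]
Thus $H$ depends only on the block sums and is $1$-Lipschitz in each of them. We
have $\sqrt\ell\,(\E F(\xi)-\E F(\bZ))=\sum_{k=1}^n\Delta_k$, where
\[
\Delta_k=\E H(Y_1,\ldots,Y_k,N_{k+1},\ldots,N_n)
-\E H(Y_1,\ldots,Y_{k-1},N_k,\ldots,N_n).
\]
It therefore suffices to show, for each $j$, that
\begin{equation}\label{eq:goal}
\sum_{k\in B_j}|\Delta_k|\le C\ell^{(1-\gamma)/2}\log\ell.
\end{equation}
Let $m\ge1$ be an integer, to be chosen at the end. For the first $2m$ indices
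of $B_j$ and for the last one, we use $|\Delta_k|\le\E|Y_k-N_k|\le C$. Now fix
any other $k\in B_j$. Put $r=j\ell-k\ge1$ and $S_t=\sum_{i=(j-1)\ell+1}^tY_i$.

\medskip\noindent\emph{Step 1: Smoothing.}
In $H$, take the first $j-1$ block sums from the $Y_i$, set the $j$-th equal to
$x$, take the remaining ones from the $N_i$, and integrate over the $N_i$. This
defines a random $1$-Lipschitz function $f_0(x)$, determined by
$Y_1,\ldots,Y_{(j-1)\ell}$. Let $f=f_0*\phi_r$, where $\phi_r$ is the density of
$N_{k+1}+\cdots+N_{j\ell}\sim\mathcal N(0,r)$. Then
\[
\Delta_k=\E\big[f(S_{k-1}+Y_k)-f(S_{k-1}+N_k)\big].
\]
We have $f^{(i+1)}=f_0'*\phi_r^{(i)}$, where $|f_0'|\le1$ almost everywhere and
$\|\phi_r^{(i)}\|_1=r^{-i/2}\|\phi_1^{(i)}\|_1\le r^{-i/2}$ for $i=0,1,2$. Hence
$|f'|\le1$, $|f''|\le r^{-1/2}$ and $|f'''|\le r^{-1}$. Since
$\min(2,t)\le2t^\delta$ for $t\ge0$, the last two bounds imply
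\begin{equation}\label{eq:holder}
|f''(x)-f''(y)|\le\lambda|x-y|^\delta,\qquad\lambda=2r^{-(1+\delta)/2}.
\end{equation}

\medskip\noindent\emph{Step 2: Taylor expansion.}
Put
\[
D=f''(S_{k-2m}),\qquad V=S_{k-1}-S_{k-m},\qquad M=\sum_{i=k-2m+1}^k|Y_i|.
\]
Let $w=V+uY_k$ with $0\le u\le1$. Then $|w|\le M$, and every point between
$S_{k-m}$ and $S_{k-m}+w$ lies within $M$ of $S_{k-2m}$. So by
\eqref{eq:holder},
\[
|f'(S_{k-m}+w)-f'(S_{k-m})-Dw|\le\lambda M^{1+\delta}.
\]
Multiplying by $Y_k$ and integrating over $u$ gives
\[
f(S_{k-1}+Y_k)-f(S_{k-1})=f'(S_{k-m})Y_k+D\big(VY_k+\tfrac12Y_k^2\big)+R,
\qquad|R|\le\lambda|Y_k|M^{1+\delta}.
\]
Taylor's formula at $S_{k-1}$ and \eqref{eq:holder} also give
\[
f(S_{k-1}+N_k)-f(S_{k-1})=f'(S_{k-1})N_k+\tfrac12DN_k^2+R',
\qquad|R'|\le\lambda N_k^2(M+|N_k|)^\delta.
\]
Since $\|M\|_p\le Cm$ and $p=2+\delta$, H\"older's inequality yields
$\E|R|+\E|R'|\le C\lambda m^{1+\delta}$. We subtract the two expansions and use
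that $N_k$ is independent of the errors. With $Q=VY_k+\frac12(Y_k^2-1)$, this
gives
\begin{equation}\label{eq:step}
|\Delta_k|\le|\E[f'(S_{k-m})Y_k]|+|\E[DQ]|+C\lambda m^{1+\delta}.
\end{equation}

\medskip\noindent\emph{Step 3: Mixing.}
As $k-2m>(j-1)\ell$, the variable $f'(S_{k-m})$ is $\F_{k-m}$-measurable and $D$
is $\F_{k-2m}$-measurable. Moreover, $Y_k$ is centred, and $Q$ is
$\F^{k-m}$-measurable with $\|Q\|_{p/2}\le Cm$. Davydov's inequality with the
exponents $(\infty,p)$ and $(\infty,p/2)$ gives
\[
|\E[f'(S_{k-m})Y_k]|\le Cm^{-\beta(1+\delta)/p},\qquad
|\Cov(D,Q)|\le Cr^{-1/2}m^{1-\beta\delta/p}.
\]
Since $\kappa^2=1$, we have $\E Q=-\sum_{t\ge m}\Cov(Y_1,Y_{1+t})$. By
\eqref{eq:cov}, also $|\E D\,\E Q|\le Cr^{-1/2}m^{1-\beta\delta/p}$. Thus
\eqref{eq:step} becomes
\[
|\Delta_k|\le C\big(m^{-\beta(1+\delta)/p}+r^{-1/2}m^{1-\beta\delta/p}
+r^{-(1+\delta)/2}m^{1+\delta}\big).
\]

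\medskip\noindent\emph{Step 4: Summation.}
We sum over $1\le r<\ell$, using
$r^{-(1+\delta)/2}\le\ell^{(1-\delta)/2}r^{-1}$, and find
\[
\sum_{k\in B_j}|\Delta_k|\le C\big(\ell\,m^{-\beta(1+\delta)/p}
+\ell^{1/2}m^{1-\beta\delta/p}+\ell^{(1-\delta)/2}m^{1+\delta}\big)\log\ell.
\]
The contribution of the at most $2m+1$ indices set aside is absorbed by the last
term. Choose $m=\lceil\ell^{p/(2\beta+2p)}\rceil$, so that
$m^{1+\beta/p}\asymp\ell^{1/2}$. Each of the three terms in brackets is then of
order $\ell^{1/2}m^{1-\beta\delta/p}\asymp\ell^{(1-\gamma)/2}$. This proves
\eqref{eq:goal}.
\end{proof}

\subsection{The Gaussian case}\label{app:gauss}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
We have $g(0,0,z)=0$ and, by the triangle inequality,
\begin{equation}\label{eq:lip}
\begin{aligned}
|e(u,v)-e(u',v')|&\le|u-u'|+|v-v'|,\\
|g(u,v,z)-g(u',v',z)|&\le(2+|z|)(|u-u'|+|v-v'|).
\end{aligned}
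\end{equation}
For each $x$, the function $z\mapsto\int_0^1g(\sigma(x),\sigma(y),z)\dd y$ is at
least $\sigma_0|z|-C$ by Jensen's inequality. Hence $\psi>0$.

Let $K$ be a Lipschitz function on $[0,\sup\sigma]^d$. By \eqref{eq:osc}, the
integral of $K(\sigma(x_1),\ldots,\sigma(x_d))$ over $[0,1]^d$ differs by
$O(1/b)$ from the average of $K(\sigma_{j_1},\ldots,\sigma_{j_d})$ over all
index tuples. Omitting some or all of the tuples with a repeated index changes
the average by $O(1/b)$. Taking $K=e$ and
$K(u,v,w)=4\E[g(u,v,Z)g(u,w,Z)]$, we get
\begin{equation}\label{eq:riemann}
\theta_b(\bs)=\theta+O(1/b),\qquad\psi_b(\bs)^2=\psi^2+O(1/b).
\end{equation}

Now put $W_j=\frac1{b-1}\sum_{k:\,k\ne j}g(\sigma_j,\sigma_k,Z_j)$ and
\[
R_{jk}=|\sigma_jZ_j-\sigma_kZ_k|-e(\sigma_j,\sigma_k)
-g(\sigma_j,\sigma_k,Z_j)-g(\sigma_k,\sigma_j,Z_k).
\]
Then
\begin{equation}\label{eq:hoeffding}
\sqrt b\,\big(G(\bs\bZ)-\theta_b(\bs)\big)
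=\frac2{\sqrt b}\sum_{j=1}^bW_j+\frac2{\sqrt b\,(b-1)}\sum_{j<k}R_{jk}.
\end{equation}
Since $\E[R_{jk}\mid Z_j]=\E[R_{jk}\mid Z_k]=0$, the $R_{jk}$ with $j<k$ are
orthogonal. Their second moments are bounded, so the last term in
\eqref{eq:hoeffding} has second moment $O(1/b)$. The $W_j$ are independent and
centred, and $|W_j|\le C(2+|Z_j|)$. The first term on the right thus has
variance $\psi_b(\bs)^2\to\psi^2$, and the third absolute moments of its
summands add up to $O(b^{-1/2})$. Lyapunov's theorem (Theorem
\ref{thm:lyapunov}) and \eqref{eq:riemann} complete the proof.
\end{proof}

\subsection{Estimation of the nuisance parameters}

This subsection is needed only for the studentized statistic.

\begin{proof}[Proof of Proposition \ref{prop:est}]
The assumptions imply $s>1/(1+\gamma)>1/2$. Write
$\bar\sigma=\int_0^1\sigma(x)\dd x$. We start from
\[
\hat\sigma_j^2-\sigma_j^2=\frac1\ell\sum_{i\in B_j}\sigma^2(i/n)(Y_i^2-1)
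+\frac1\ell\sum_{i\in B_j}\big(\sigma^2(i/n)-\sigma_j^2\big)-\hat\mu_j^2.
\]
Since $\E|Y_1|^{2p}<\infty$, the bounds \eqref{eq:cov} and \eqref{eq:var} also
hold for the variables $Y_i^2-1$. Hence
$\E|\hat\sigma_j^2-\sigma_j^2|\le C(\ell^{-1/2}+\omega_j)$, and
\[
d_n=\frac1b\sum_{j=1}^b|\hat\sigma_j^2-\sigma_j^2|\qquad\text{satisfies}\qquad
\E d_n\le C(\ell^{-1/2}+b^{-1})=o(b^{-1/2}).
\]
As $|\hat\sigma_j-\sigma_j|\le|\hat\sigma_j^2-\sigma_j^2|/\sigma_0$, it follows
from \eqref{eq:osc}, \eqref{eq:lip} and \eqref{eq:riemann} that
\begin{equation}\label{eq:plugin}
\Big|\frac1b\sum_{j=1}^b\hat\sigma_j-\bar\sigma\Big|+|\hat\theta-\theta|
\le C(d_n+b^{-1})=o_{\Pb}(b^{-1/2}).
\end{equation}
The quantity $\psi_b(a)$ is the $L^2$-norm of a function of $(j,Z)$, with $j$
uniform on $\{1,\ldots,b\}$. So Minkowski's inequality and \eqref{eq:lip} give
\[
|\hat\psi-\psi_b(\bs)|^2\le\frac Cb\sum_{j=1}^b(\hat\sigma_j-\sigma_j)^2\le Cd_n,
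\]
and $\hat\psi\pconv\psi$ by \eqref{eq:riemann}.

It remains to treat $\hat\kappa$. Let $\tilde\eta$ and $\tilde\bs\bZ$ be the
analogues of $\eta$ and $\bs\bZ$ for the second partition. The numerator of
$\hat\kappa$ equals $\kappa\Lambda(\tilde\eta)$, and $\Lambda$ is
$(C/\tilde b)$-Lipschitz. Applying \eqref{eq:transfer} to this partition and to
$F=|\Lambda-\bar\sigma|$, we obtain
\[
\E|\Lambda(\tilde\eta)-\bar\sigma|\le\E|\Lambda(\tilde\bs\bZ)-\bar\sigma|
+C\big(\tilde b^{-1}+\tilde\ell^{-\gamma/2}\log\tilde\ell\big).
\]
The variable $\Lambda(\tilde\bs\bZ)$ is an average of $\tilde b$ terms that are
$2c_0$-dependent and have bounded second moments, so its variance is
$O(1/\tilde b)$. For $c_0<j\le\tilde b-c_0$, the variable
$Z_j-(2c_0)^{-1}\sum_{k\in J_j}Z_k$ is normal with mean absolute value
$\sqrt{(1+2c_0)/(\pi c_0)}$. The $j$-th term of the average therefore has mean
$\tilde\sigma_j+O(\sum_{k\in J_j}|\tilde\sigma_k-\tilde\sigma_j|)$. By bounded
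variation, $\E\Lambda(\tilde\bs\bZ)=\bar\sigma+O(1/\tilde b)$. Altogether,
\[
\sqrt b\;\E|\Lambda(\tilde\eta)-\bar\sigma|
\le C\big(n^{(q-s)/2}+n^{(1-s-q\gamma)/2}\log n\big)\longrightarrow0.
\]
With \eqref{eq:plugin} and $\bar\sigma>0$, this gives
$\sqrt b\,(\hat\kappa-\kappa)\pconv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Since $s>1/(1+\gamma)$, Theorem \ref{thm:clt} applies. Write
\[
\sqrt b\Big(\frac{\sqrt\ell}{\hat\kappa}U(n)-\hat\theta\Big)
=\frac\kappa{\hat\kappa}\sqrt b\Big(\frac{\sqrt\ell}{\kappa}U(n)-\theta\Big)
+\theta\sqrt b\,\frac{\kappa-\hat\kappa}{\hat\kappa}
+\sqrt b\,(\theta-\hat\theta).
\]
By Proposition \ref{prop:est}, the last two terms tend to zero in probability,
$\kappa/\hat\kappa\pconv1$ and $\hat\psi\pconv\psi>0$. Slutsky's lemma gives the
claim.
\end{proof}

\section{Auxiliary results from the literature}\label{app:aux}

\begin{theorem}[Davydov's inequality; {\citep[Section 1.2, Theorem 3]{Doukhan}}]
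\label{thm:davydov}
Let $u,v\in[1,\infty]$ satisfy $1/u+1/v<1$. If $X\in L^u$ is
$\mathcal A$-measurable and $Y\in L^v$ is $\mathcal B$-measurable, then
\[
|\Cov(X,Y)|\le8\,\alpha(\mathcal A,\mathcal B)^{1-1/u-1/v}\,\|X\|_u\|Y\|_v.
\]
\end{theorem}

\begin{theorem}[Lyapunov's theorem; {\citep[Theorem 27.3]{Billingsley}}]
\label{thm:lyapunov}
For each $b$, let $T_{b1},\ldots,T_{bb}$ be independent and centred. If
$\sum_j\E T_{bj}^2\to\tau^2\in(0,\infty)$ and $\sum_j\E|T_{bj}|^3\to0$, then
$\sum_jT_{bj}\dconv\mathcal N(0,\tau^2)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Billingsley}
Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed. Wiley, New York.

\bibitem{Bolthausen}
Bolthausen, E. (1982). Exact convergence rates in some martingale central limit
theorems. \emph{Ann. Probab.} \textbf{10} 672--688.

\bibitem{Chatterjee}
Chatterjee, S. (2006). A generalization of the Lindeberg principle.
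\emph{Ann. Probab.} \textbf{34} 2061--2076.

\bibitem{DMR}
Dedecker, J., Merlev\`ede, F. and Rio, E. (2022). Quadratic transportation cost
in the conditional central limit theorem for dependent sequences.
arXiv:2212.04287.

\bibitem{DR}
Dedecker, J. and Rio, E. (2008). On mean central limit theorems for stationary
sequences. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44}
693--726.

\bibitem{DGS}
Dehling, H., Giraudo, D. and Schmidt, S. K. (2023). U-statistics of local sample
moments under weak dependence. arXiv:2302.09903.

\bibitem{Doukhan}
Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Lecture Notes in
Statistics \textbf{85}. Springer, New York.

\bibitem{GF}
G\"orz, S. and Fried, R. (2025). Detecting changes in the mean of spatial random
fields on a regular grid. arXiv:2512.11599.

\bibitem{Hoeffding}
Hoeffding, W. (1948). A class of statistics with asymptotically normal
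distribution. \emph{Ann. Math. Statist.} \textbf{19} 293--325.

\bibitem{Lindeberg}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15} 211--225.

\bibitem{Peligrad}
Peligrad, M. (2002). Some remarks on coupling of dependent random variables.
\emph{Statist. Probab. Lett.} \textbf{60} 201--209.

\bibitem{Petrov}
Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer,
Berlin.

\bibitem{Rio}
Rio, E. (1997). About the Lindeberg method for strongly mixing sequences.
\emph{ESAIM Probab. Stat.} \textbf{1} 35--61.

\bibitem{Schmidt}
Schmidt, S. K. (2021). Detecting changes in the trend function of
heteroscedastic time series. arXiv:2108.09206. Theorem and section numbers refer
to this preprint.

\bibitem{SWFD}
Schmidt, S. K., Wornowizki, M., Fried, R. and Dehling, H. (2021). An asymptotic
test for constancy of the variance under short-range dependence.
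\emph{Ann. Statist.} \textbf{49} 3460--3481.

\bibitem{Tikhomirov}
Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem
for weakly dependent random variables. \emph{Theory Probab. Appl.} \textbf{25}
790--809.

\bibitem{WFM}
Wornowizki, M., Fried, R. and Meintanis, S. G. (2017). Fourier methods for
analyzing piecewise constant volatilities. \emph{AStA Adv. Stat. Anal.}
\textbf{101} 289--308.

\bibitem{Yokoyama}
Yokoyama, R. (1980). Moment bounds for stationary mixing sequences.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{52} 45--57.

\end{thebibliography}

\end{document}
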